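\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Excursions in a trap of random size:\\ minimal oscillation and complete expansion of the tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a transient nearest neighbour random walk on $\N_0$, reflect it at an independent random site $K$, and let $T$ be the length of an excursion from $0$. For constant bias $\beta$ and geometric $K$, Gantert and Klenke showed that $t^\varrho\,\PP[T>t]$ is asymptotic to a nonconstant log-periodic function. We prove that this oscillation is the smallest possible, among all laws of $K$ and all transient walks whose edge weights have exponential growth rate at least $\beta$. For constant bias, we find exactly the laws of $K$ for which their asymptotic formula holds, and we show that the best possible relative error is of order $(\log t)/t$. For geometric $K$, we expand the tail explicitly to all orders.
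\end{abstract}

\section{Introduction and Main Results}
\subsection{Introduction}
This paper is about the time that a random walk with a drift needs to leave a dead end of random depth. Such dead ends slow down biased walks on percolation clusters and on Galton--Watson trees with leaves, see the survey \cite{BF}. Stable limit laws for these walks depend on regular variation of the tail of the trapping time. On Galton--Watson trees, Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} identified a lattice effect that stands in the way, and proved limit laws along subsequences. Ben Arous and Hammond \cite{BH} obtained a pure power tail by averaging over random non-lattice biases. A lattice structure does not by itself force oscillations: Kevei \cite{Kevei} showed that the log-periodic factor in the tail of a lattice perpetuity can be constant.

The simplest trap is a segment with constant bias and geometric length. It occurs in random combs, see \cite{KB} for a physical discussion of its time scales, and in percolation on the ladder graph. L\"ubbers and Meiners \cite{LM} bounded the tail of its excursion length above and below by multiples of $t^{-\varrho}$, and they expected regular variation to fail. Gantert and Klenke \cite{GK} confirmed this by computing the log-periodic leading term. Their theorem is the closest earlier result. It treats one family of edge weights and one family of laws for the depth, and it has no error term.

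We extend it to all transient edge weights and to general laws of the depth. If the weights grow exponentially, then no law of the depth removes the oscillation, and the function of \cite{GK} gives the sharp lower bound for its size. For constant bias, we characterize the case of equality, which yields a converse to the theorem of \cite{GK}. We also determine the exact rate of convergence in that theorem and all the lower order terms.

\subsection{Main results}
Fix positive edge weights $C_0=1,C_1,C_2,\ldots$ and put
\[
V_k:=\sum_{l<k}C_l,\qquad R_k:=\sum_{l<k}\frac1{C_l},\qquad R:=\lim_{k\to\infty}R_k .
\]
We assume throughout that $R<\infty$, that is, the walk on $\N_0$ with these weights is transient. Under $\P_k$, the walk starts at $0$ and moves on $\{0,\ldots,k\}$, choosing an incident edge $\{l,l+1\}$ with probability proportional to $C_l$. Let $T$ be its return time to $0$, with $T=0$ if $k=0$. Note that $T$ is even. The size $K$ of the trap has an arbitrary law $\mu$ on $\N_0$, and $\PP:=\sum_k\mu(k)\P_k$. We speak of \emph{constant bias} $\beta>1$ if $C_l=\beta^l$.

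For $\beta>1$ and $\varrho>0$, we write
\[
\alpha:=\beta^{-\varrho},\qquad b:=\log\beta,\qquad a:=\frac{\beta-1}{\beta},\qquad
\theta:=\frac{(\beta-1)^2}{2\beta},\qquad \chi_\ell:=\varrho+\frac{2\pi i\ell}{b}.
\]
Let $\varphi(x):=x^\varrho e^{-x}$ and
\begin{equation}\label{Theta}
\Theta_\beta(x):=\sum_{k\in\Z}\varphi(x\beta^{-k})=\frac1b\sum_{\ell\in\Z}\Gamma(\chi_\ell)\,x^{-2\pi i\ell/b},
\qquad
\omega(\beta,\varrho):=\frac{\max\Theta_\beta}{\min\Theta_\beta}.
\end{equation}
The two series agree by Poisson summation. We have $\Theta_\beta(\beta x)=\Theta_\beta(x)$, and $\omega(\beta,\varrho)>1$ because $\Gamma$ has no zeros. In this notation, \cite[Theorem 1.1]{GK} states that for constant bias $\beta$ and $\PP[K\ge k]=\alpha^k$,
\begin{equation}\label{GK}
\PP[T>t]\sim E_0(\theta t),\qquad\text{where}\quad E_0(x):=a(1-\alpha)\,x^{-\varrho}\,\Theta_\beta(x).
\end{equation}

Our first theorem gives the leading term in general. A positive nonincreasing function $h$ is \emph{dominatedly varying} if $\liminf_{t\to\infty}h(2t)/h(t)>0$. Put
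\begin{equation}\label{f}
f(t):=\frac1R\sum_{k\ge1}\mu(k)\exp\Big(-\frac{t}{2RV_k}\Big).
\end{equation}

\begin{theorem}\label{T1}
\begin{itemize}
\item[(i)] If one of $\PP[T>t]$ and $f(t)$ is dominatedly varying, then $\PP[T>t]\sim f(t)$ as $t\to\infty$.
\item[(ii)] The tail of $T$ is regularly varying with index $-\varrho\le0$ if and only if the tail of $V_K$ is. For given $\varrho>0$, a law $\mu$ with this property exists if and only if $V_{k+1}/V_k\to1$.
\end{itemize}
\end{theorem}

The next theorem says how close the tail can come to regular variation when the weights grow exponentially. For $\varrho>0$ and a slowly varying function $L$, let
\[
A_-:=\liminf_{t\to\infty}\frac{t^\varrho\,\PP[T>t]}{L(t)},\qquad
A_+:=\limsup_{t\to\infty}\frac{t^\varrho\,\PP[T>t]}{L(t)}.
\]

\begin{theorem}\label{T2}
Let $\beta>1$ and $\varrho>0$, let $L$ be slowly varying, and let $\mu$ be any law on $\N_0$.
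\begin{itemize}
\item[(i)] If $\limsup_{l\to\infty}C_l^{1/l}\ge\beta$, then
\begin{equation}\label{osc}
A_+\ge\omega(\beta,\varrho)\,A_-.
\end{equation}
\item[(ii)] For constant bias $\beta$ and $c\in(0,\infty)$,
\begin{equation}\label{iff}
\PP[T>t]\sim c\,L(t)E_0(\theta t)\quad\Longleftrightarrow\quad \PP[K\ge k]\sim c\,\alpha^kL(\beta^k).
\end{equation}
These relations hold for some $c\in(0,\infty)$ if and only if $0<A_-<\infty$ and equality holds in \eqref{osc}.
\end{itemize}
\end{theorem}

Thus the constant in \eqref{osc} is optimal, and for constant bias \eqref{GK} holds if and only if $\PP[K\ge k]\sim\alpha^k$. Under the assumption of (i), $T$ is never in the domain of attraction of a non-Gaussian stable law. This applies, for example, to almost every realization of $C_l=\beta_1\cdots\beta_l$ with i.i.d.\ biases $\beta_i$ whose logarithms have positive mean, lattice or not.

We turn to the lower order terms for constant bias. Let $v=v(z)$ be the analytic function near $z=0$ determined by $v(0)=0$ and the first equation below, and define $u$ and $\Lambda$ by the other two:
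\begin{equation}\label{vu}
e^{2\theta z}=\frac{(1+\beta v)(\beta+v)}{\beta(1+v)^2},\qquad
u:=\frac{1+\beta v}{\beta+v},\qquad \Lambda:=\frac{b}{\log(1/u)}.
\end{equation}
With $\sigma:=\beta-\beta^{-1}$ and $\tau:=(\beta+1)^2/(2\beta)$, we have
\begin{equation}\label{taylor}
v=z+\tau z^2+O(z^3),\qquad \beta u=1+\sigma z+O(z^2),\qquad \Lambda=1+\frac\sigma b z+O(z^2).
\end{equation}
Since $v^{\chi\Lambda-1}=z^{\chi-1}(v/z)^{\chi\Lambda-1}e^{\chi(\Lambda-1)\log z}$, there are polynomials $h_{j,m}$ such that, for each complex $\chi$ and small $z>0$,
\begin{equation}\label{h}
(1-v^2)\,\Lambda\,v^{\chi\Lambda-1}=\sum_{j\ge0}\sum_{m=0}^jh_{j,m}(\chi)\,z^{\chi+j-1}(\log z)^m .
\end{equation}
For instance, $h_{j,j}(\chi)=(\sigma\chi/b)^j/j!$ and $h_{1,0}(\chi)=\sigma/b+\tau(\chi-1)$. Define
\begin{equation}\label{Ej}
E_j(x):=\frac{a(1-\alpha)}{b}\sum_{\ell\in\Z}\sum_{m=0}^jh_{j,m}(\chi_\ell)\,
\frac{d^m}{ds^m}\Big[\Gamma(s)x^{-s}\Big]_{s=\chi_\ell+j}.
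\end{equation}
For $j=0$ this agrees with \eqref{GK}. The terms decay exponentially in $|\ell|$. Hence $x^{\varrho+j}E_j(x)$ is a polynomial in $\log x$ whose coefficients are smooth and invariant under $x\mapsto\beta x$. Its leading term is
\begin{equation}\label{lead}
\frac{a(1-\alpha)}{b\,j!}\Big(-\frac{\sigma\log x}{b}\Big)^j\sum_{\ell\in\Z}\chi_\ell^j\,\Gamma(\chi_\ell+j)\,x^{-2\pi i\ell/b}.
\end{equation}

\begin{theorem}\label{T3}
Assume constant bias $\beta$ and $\PP[K\ge k]=\alpha^k$. For every $J\ge1$, as $t\to\infty$ through even integers,
\begin{equation}\label{expansion}
\PP[T>t]=\sum_{j<J}E_j(\theta t)+O\big(t^{-\varrho-J}(\log t)^J\big),
\end{equation}
and $O$ cannot be replaced by $o$. There are $\delta,\ve>0$ such that for $J=\lfloor\delta t\rfloor$ the error is $O(e^{-\ve t})$.
\end{theorem}

In particular, with $x=\theta t$,
\[
\PP[T>t]=\frac{a(1-\alpha)}{b}\sum_{\ell\in\Z}\Gamma(\chi_\ell)\,x^{-\chi_\ell}
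\Big(1-\frac{\sigma\chi_\ell^2}{b}\,\frac{\log x}{x}\Big)+O(t^{-\varrho-1}).
\]
Subtracting \eqref{expansion} at $t$ from \eqref{expansion} at $t-2$ expands the point probabilities to all orders as well. For even $t$, the first term is $\PP[T=t]=-2\theta E_0'(\theta t)\,(1+O((\log t)/t))$.

The last theorem shows that rates of convergence pass in both directions between $K$ and $T$ down to the order $(\log t)/t$, and that no law of $K$ gets below this order.

\begin{theorem}\label{T4}
Assume constant bias $\beta$, and let $\mu$ be any law on $\N_0$.
\begin{itemize}
\item[(i)] Let $\eta:(0,\infty)\to(0,\infty)$ be nonincreasing, with $t\eta(t)$ nondecreasing and $(\log t)/t=O(\eta(t))$ as $t\to\infty$. Then
\[
\PP[T>t]=E_0(\theta t)\big(1+O(\eta(t))\big)\quad\Longleftrightarrow\quad
\PP[K\ge k]=\alpha^k\big(1+O(\eta(\beta^k))\big).
\]
\item[(ii)] We always have
$\displaystyle\limsup_{t\to\infty}\frac{t}{\log t}\,\Big|\frac{\PP[T>t]}{E_0(\theta t)}-1\Big|>0$.
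\end{itemize}
\end{theorem}

\subsection{Outline}
The proof in \cite{GK} counts the visits to the bottom of the trap. We use instead the spectral representation of the return time, which goes back to \cite{KM}. In Section~\ref{S1} we show that the slowest mode dominates uniformly in $k$, in the spirit of the exponential approximations of \cite{AB}. This gives Theorem~\ref{T1}.

Each size of the trap thus contributes a single exponential. In Section~\ref{S2} we show that a tail violating \eqref{osc} would cross a comparison function more often than Descartes' rule of signs allows. Alternation arguments of this kind are classical in approximation by exponential sums \cite{Braess}, and geometrically spaced exponents are a standard way to approximate powers \cite{BM}. In Section~\ref{S3} we settle the case of equality by counting zeros with Rolle's theorem, as is done for totally positive functions in \cite{KS,GRS}.

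In Section~\ref{S4} we compute the slowest mode for constant bias, using a variant of the substitution for trees of bounded height in \cite{dBKR}. Section~\ref{S5} sums over $k$ and proves Theorem~\ref{T3}. As in \cite{GK}, the sums are harmonic sums in the sense of \cite{FGD}. Section~\ref{S6} inverts the summation and proves Theorem~\ref{T4}.

\section{Proofs}
The letter $B$ denotes finite constants that may change from line to line.

\subsection{The slowest mode}\label{S1}
\begin{lemma}\label{spec}
For $k\ge2$, there is a finitely supported probability measure $\pi_k$ on $[0,1)$ with
\begin{equation}\label{moment}
\P_k[T>2n]=\int\lambda^n\,\pi_k(d\lambda),\qquad n\in\N_0.
\end{equation}
Its rightmost atom $\lambda_k$ is positive, and with $a_k:=\pi_k(\{\lambda_k\})$ we have
\[
1-\lambda_k\sim\frac1{RV_k}\quad\text{and}\quad a_k\to\frac1R\qquad\text{as }k\to\infty.
\]
For constant bias $\beta$, all other atoms lie in $[0,4\beta/(1+\beta)^2]$.
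\end{lemma}
\begin{proof}
Let $Q$ be the transition matrix restricted to $\{1,\ldots,k\}$. It is self-adjoint for the weights $\nu_l=C_{l-1}+C_l$, $l<k$, and $\nu_k=C_{k-1}$, whose sum is $2V_k-1$. Its eigenvalues $1>\xi_1>\xi_2\ge\ldots\ge\xi_k$ are symmetric about $0$, since the path is bipartite. By the spectral theorem,
\[
\P_k[T=2n]=\nu_1^{-1}Q^{2n-2}(1,1)
\]
is a nonnegative combination of the $\xi_i^{2n-2}$. By the Perron--Frobenius theorem, $\xi_1$ and its coefficient are positive. Summation gives \eqref{moment} with $\lambda_k=\xi_1^2$. Every other atom has the form $\xi_i^2$ with $i\ge2$ and $\xi_i\ge0$.

The Green matrix is $(I-Q)^{-1}(i,j)=R_{i\wedge j}\nu_j$. Its trace and the Rayleigh quotient of the constant function give
\[
\sum_{i=1}^k\frac1{1-\xi_i}\le2RV_k,\qquad
\frac1{1-\xi_1}\ge\frac1{2V_k-1}\sum_{i,j}\nu_i\nu_jR_{i\wedge j}\sim2RV_k .
\]
The last relation holds because $V_k\to\infty$, so that any fixed set of sites carries a vanishing proportion of the weight. It follows that $1-\xi_1\sim1/(2RV_k)$ and $\sum_{i\ge2}(1-\xi_i)^{-1}=o(V_k)$. Hence $1-\lambda_k\sim1/(RV_k)$. The mean return time is $\E_k[T]=2V_k$, and so
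\[
V_k=\int\frac{\pi_k(d\lambda)}{1-\lambda}=\frac{a_k}{1-\lambda_k}+o(V_k).
\]
This gives $a_k\to1/R$.

For constant bias, deleting the last row and column of $Q$ leaves a tridiagonal Toeplitz matrix with eigenvalues $\frac{2\sqrt\beta}{1+\beta}\cos(j\pi/k)$, $1\le j<k$. By Cauchy's interlacing theorem, $\xi_2\le2\sqrt\beta/(1+\beta)$.
\end{proof}

\begin{lemma}\label{unif}
As $n\to\infty$, the ratio $r_k(n):=\P_k[T>2n]/(a_k\lambda_k^n)$ tends to $1$ uniformly in $k\ge2$.
\end{lemma}
\begin{proof}
By \eqref{moment}, $r_k(n)$ decreases to $1$ for each $k$. Fix $\ve>0$ and choose $l\ge2$ with $1/R_l<1/R+\ve$. For $k\ge l$, the walk reaches $l$ before returning to $0$ with probability $1/R_l$. Choose $n_0$ such that it stays in $\{1,\ldots,l-1\}$ at all times $1,\ldots,2n_0$ with probability less than $\ve$. This choice does not depend on $k\ge l$, and it gives $\P_k[T>2n_0]\le1/R+2\ve$.

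By Lemma~\ref{spec}, $a_k\lambda_k^{n_0}\to1/R$. Hence for all but finitely many $k$ we have $r_k(n)\le r_k(n_0)\le1+3R\ve$ for all $n\ge n_0$. The remaining $k$ are covered by the pointwise convergence.
\end{proof}

\begin{proposition}\label{equiv}
Let $y_k>0$ satisfy $y_k\sim1/(2RV_k)$, and put $\tilde f(t):=R^{-1}\sum_{k\ge1}\mu(k)e^{-ty_k}$. If one of $\PP[T>t]$ and $\tilde f(t)$ is dominatedly varying, then $\PP[T>t]\sim\tilde f(t)$.
\end{proposition}
\begin{proof}
A dominatedly varying function is eventually bounded below by a power of $t$, so $K$ must be unbounded. Let $\hat f(t):=\sum_{k\ge2}\mu(k)a_k\lambda_k^{t/2}$. In both $\hat f$ and $\tilde f$, the exponential rates tend to zero as $k\to\infty$. Thus any fixed number of terms is negligible compared with the whole sum as $t\to\infty$. In particular $\hat f(t+2)\sim\hat f(t)$, and Lemma~\ref{unif} gives $\PP[T>t]\sim\hat f(t)$.

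So one of $\hat f$ and $\tilde f$ is dominatedly varying. Call it $f_1$ and the other one $f_2$. By Lemma~\ref{spec}, for every $\ve\in(0,1/2)$ and all large $t$,
\[
(1-\ve)f_1((1+\ve)t)\le f_2(t)\le(1+\ve)f_1((1-\ve)t).
\]
Since $ye^{-y}\le e^{-y/2}$, we have $t|f_1'(t)|\le f_1(t/2)\le Bf_1(t)$ for large $t$. Therefore $f_1((1\pm\ve)t)/f_1(t)=1+O(\ve)$ uniformly for large $t$, and $f_2\sim f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) is a special case of Proposition~\ref{equiv}. The function $Rf$ is the Laplace transform of the finite measure that gives $(0,z]$ the mass $\PP[V_K\ge1/(2Rz)]$. By Karamata's Tauberian theorem \cite[Theorem $1.7.1'$]{BGT}, $f$ is regularly varying at infinity with index $-\varrho$ if and only if this mass is regularly varying at zero with index $\varrho$. With (i), this proves the first claim of (ii).

The function $\PP[V_K>t]$ is constant on $[V_k,V_{k+1})$. Hence regular variation with negative index forces $V_{k+1}/V_k\to1$. Conversely, if $V_{k+1}/V_k\to1$, then the choice $\PP[K\ge k]=V_k^{-\varrho}$, $k\ge1$, gives $\PP[V_K>t]\sim t^{-\varrho}$.
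\end{proof}

\subsection{The lower bound for the oscillation}\label{S2}
We may assume that $L$ is bounded away from $0$ and $\infty$ on compact subsets of $[1,\infty)$.

\begin{lemma}\label{slow}
Let $\gamma>1$ and let $(w_k)$ be bounded. As $x\to\infty$,
\[
\frac{x^\varrho}{L(x)}\sum_{k\ge1}w_k\gamma^{-\varrho k}L(\gamma^k)e^{-x\gamma^{-k}}
=\sum_{k\ge1}w_k\varphi(x\gamma^{-k})+o(1).
\]
If $w_k\to c$, then both sides equal $c\,\Theta_\gamma(x)+o(1)$.
\end{lemma}
\begin{proof}
The left side is $\sum_kw_k\varphi(x\gamma^{-k})L(\gamma^k)/L(x)$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $L(y)/L(x)\le B\max(x/y,y/x)^{\varrho/2}$ for $x,y\ge1$. Hence in each of the sums, the terms with $x\gamma^{-k}\notin[1/M,M]$ contribute an amount that tends to zero as $M\to\infty$, uniformly in $x\ge1$. For the boundedly many remaining terms, $k\to\infty$ and $L(\gamma^k)/L(x)\to1$ uniformly as $x\to\infty$.
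\end{proof}

We use Descartes' rule of signs in the following form \cite[Part V, Problem 77]{PS}. If $y_1<\ldots<y_n$ and the real numbers $d_1,\ldots,d_n$ are not all zero, then $\sum_id_ie^{-ty_i}$ has at most as many real zeros as $d_1,\ldots,d_n$ has sign changes.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Suppose that \eqref{osc} fails. Then $0<A_-\le A_+<\infty$, and Theorem~\ref{T1} gives $\PP[T>t]\sim f(t)$. Since $\omega(\,\cdot\,,\varrho)$ is continuous, we can choose $1<\gamma<\beta_1<\beta_2<\beta$ and $c>0$ such that
\[
c\min\Theta_\gamma<A_-\le A_+<c\max\Theta_\gamma .
\]
Let $x_-$ and $x_+$ be a minimum point and a maximum point of $\Theta_\gamma$, and put
\[
F(t):=c\sum_{j\ge1}\gamma^{-\varrho j}L(\gamma^j)e^{-t\gamma^{-j}}.
\]
By Lemma~\ref{slow}, there are $\ve>0$ and $t_0\ge1$ such that
\begin{equation}\label{alt}
\pm\big(F(t)-f(t)\big)\ge\ve\,t^{-\varrho}L(t)\qquad\text{for }t\in x_\pm\gamma^\Z,\ t\ge t_0.
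\end{equation}

By assumption, $V_k\ge\beta_2^k$ for infinitely many $k$. For such $k$, let $f_k$ be the sum of the first $k-1$ terms of \eqref{f}. For all $t\ge0$,
\[
0\le f(t)-f_k(t)\le R^{-1}\PP[K\ge k]\le e^{1/(2R)}f(\beta_2^k)=\beta_2^{-\varrho k+o(k)}.
\]
On $[t_0,\beta_1^k]$, the right side of \eqref{alt} is at least $\beta_1^{-\varrho k+o(k)}$. So for large $k$, the function $F-f_k$ is positive at the points of $x_+\gamma^\Z$ in this interval and negative at those of $x_-\gamma^\Z$. The same holds if $F$ is replaced by a sufficiently long partial sum $F_k$. The two geometric sequences interlace. Therefore $F_k-f_k$ has at least
\[
2k\,\frac{\log\beta_1}{\log\gamma}-O(1)
\]
real zeros, which is more than $2k$ for large $k$. But $F_k-f_k$ is a finite exponential sum with at most $k-1$ negative coefficients. Its coefficients change sign at most $2k-2$ times, contradicting Descartes' rule.
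\end{proof}

\subsection{The case of equality}\label{S3}
From now on the bias is constant. Then $1/R=a$ and $1/(2RV_k)\sim\theta\beta^{-k}$.

\begin{lemma}\label{zeros}
Let $(e_k)_{k\in\Z}$ be a bounded real sequence. If $\sum_{k\in\Z}e_k\alpha^ke^{-x\beta^{-k}}$ has two distinct zeros in each interval $(\beta^{-j-1},\beta^{-j}]$, $j\ge0$, then $e_0=0$.
\end{lemma}
\begin{proof}
The series can be differentiated termwise on $(0,\infty)$. Let $M\in\N$ and
\[
I:=\{-3M,\ldots,M-1\}\setminus\{0\},\qquad \Pi(z):=\prod_{j\in I}\frac{z-\beta^{-j}}{1-\beta^{-j}}.
\]
The series has at least $4M$ zeros in $(\beta^{-2M},1]$. By Rolle's theorem, each of the $4M-1$ operators
\[
\frac d{dx}+\beta^{-j}=e^{-x\beta^{-j}}\frac d{dx}e^{x\beta^{-j}},\qquad j\in I,
\]
lowers the number of zeros in this interval by at most one. Applying all of them, we find $y\in(\beta^{-2M},1]$ with
\[
\sum_{k\in\Z}e_k\alpha^k\,\Pi(\beta^{-k})\,e^{-y\beta^{-k}}=0.
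\]
The terms with $k\in I$ vanish, and $\Pi(1)=1$. For $z\ge0$, the $j$th factor of $\Pi(z)$ has modulus at most $\max(1,z)/(1-\beta^{-|j|})$. Thus $|\Pi(z)|\le B\max(1,z)^{4M}$, with $B$ independent of $M$. For $k=-i$ with $i>3M$, we have $4M\le2i$ and $y\beta^i\ge\beta^{i/3}$. Consequently
\[
|e_0|\le B\sum_{k\ge M}\alpha^k+B\sum_{i>3M}\alpha^{-i}\beta^{2i^2}\exp(-\beta^{i/3}).
\]
The right side tends to zero as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Put
\[
w_k:=\frac{\mu(k)}{(1-\alpha)\alpha^kL(\beta^k)},\qquad
\Phi(x):=\frac{x^\varrho}{(1-\alpha)L(x)}\sum_{k\ge1}\mu(k)e^{-x\beta^{-k}}.
\]
As $L(\beta^{k+1})\sim L(\beta^k)$, the right side of \eqref{iff} is equivalent to $w_k\to c$. If it holds, then $\Phi=c\,\Theta_\beta+o(1)$ by Lemma~\ref{slow}. Proposition~\ref{equiv} with $y_k=\theta\beta^{-k}$ then gives the left side of \eqref{iff}. That in turn gives $0<A_-<\infty$ and equality in \eqref{osc}.

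Now assume that $0<A_-<\infty$ and that equality holds. By Proposition~\ref{equiv}, there is $c\in(0,\infty)$ with
\begin{equation}\label{band}
\liminf_{x\to\infty}\Phi(x)=c\min\Theta_\beta,\qquad\limsup_{x\to\infty}\Phi(x)=c\max\Theta_\beta .
\end{equation}
If the left side of \eqref{iff} holds, this is the constant $c$ that appears there. It remains to deduce $w_k\to c$ from \eqref{band}.

The sequence $(w_k)$ is bounded, since $w_k\le e\,\Phi(\beta^k)$. Every sequence of integers tending to infinity therefore has a subsequence $(n_i)$ along which $e_k:=\lim_i w_{n_i+k}-c$ exists for all $k\in\Z$. By Lemma~\ref{slow} and dominated convergence,
\[
D(x):=\sum_{k\in\Z}e_k\varphi(x\beta^{-k})=\lim_{i\to\infty}\Phi(x\beta^{n_i})-c\,\Theta_\beta(x),\qquad x>0.
\]
Let $x_-$ and $x_+$ be a minimum point and a maximum point of $\Theta_\beta$. By \eqref{band}, $D(x_+\beta^j)\le0\le D(x_-\beta^j)$ for all $j\in\Z$. On the other hand,
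\[
\sum_{j\in\Z}\varphi(x_-\beta^{-j})\,D(x_+\beta^j)=\sum_{j\in\Z}\varphi(x_+\beta^{-j})\,D(x_-\beta^j).
\]
Indeed, after inserting the series for $D$, both double sums converge absolutely, and the substitution $j\mapsto k-j$ turns one into the other. The terms on the left are nonpositive and those on the right are nonnegative, so all of them are zero. Thus $D$ vanishes on the disjoint sets $x_+\beta^\Z$ and $x_-\beta^\Z$. Lemma~\ref{zeros}, applied to $x^{-\varrho}D(x)$, gives $e_0=0$. Hence $w_{n_i}\to c$, and so $w_k\to c$.
\end{proof}

\subsection{The slowest mode for constant bias}\label{S4}
Let $\phi_k:=\E_k[s^{T/2}]$. Then $\phi_0=1$, and decomposing the path at its visits to $1$ gives $\phi_{k+1}=s/(1+\beta(1-\phi_k))$. Put $s=e^{2\theta z}$ and recall \eqref{vu}. We claim that
\[
1-\phi_k=\frac{(\beta-1)v}{\beta(1+v)}\cdot\frac{1-u^k}{v-u^k}.
\]
This is clear for $k=0$. If it holds for $k$, then
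\[
1+\beta(1-\phi_k)=\frac{(\beta+v)(v-u^{k+1})}{(1+v)(v-u^k)},\qquad
\phi_{k+1}=\frac{(1+\beta v)(v-u^k)}{\beta(1+v)(v-u^{k+1})},
\]
which gives the claim for $k+1$. Dividing by $1-s=-(\beta-1)^2v/(\beta(1+v)^2)$ and using \eqref{moment}, we obtain for $k\ge2$
\begin{equation}\label{gen}
\int\frac{\pi_k(d\lambda)}{1-\lambda e^{2\theta z}}=\frac{1-\phi_k}{1-s}
=-\frac{(1+v)(1-u^k)}{(\beta-1)(v-u^k)} .
\end{equation}
This is an identity of meromorphic functions in a fixed neighbourhood of $z=0$.

\begin{lemma}\label{mode}
There are $k_0\in\N$, $r>0$ and polynomials $P_j(k,w)$ of degree at most $j$ in $k$, with $P_0=1$, such that the following statements hold.
\begin{itemize}
\item[(i)] For real $k\ge k_0$, the function $v-u^k$ has exactly one zero $z_k$ with $|\beta^kz_k-1|<1/2$. This zero is real and simple, $0<\log(\beta^kz_k)<b/2$, and $\log(\beta^kz_k)\sim\sigma k\beta^{-k}$ as $k\to\infty$.
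\item[(ii)] For integers $k\ge k_0$, we have $\lambda_k=e^{-2\theta z_k}$ and
\begin{equation}\label{ak}
a_k=a\,\frac{1-v(z_k)^2}{(v-u^k)'(z_k)}.
\end{equation}
For other real $k\ge k_0$, we define $a_k$ by this formula.
\item[(iii)] Let $q_k:=(1+|k|)\beta^{-k}/r$ and $p_j(k,x):=\beta^{-jk}P_j(k,x\beta^{-k})e^{-x\beta^{-k}}$. Uniformly in $j\ge0$, $k\in\R$ and $x\ge0$,
\begin{equation}\label{cauchy}
|p_j(k,x)|\le B\,q_k^j\,e^{-x\beta^{-k}/2}.
\end{equation}
For real $k\ge k_0$, we have $q_k\le1/2$ and $a_ke^{-xz_k}=a\sum_{j\ge0}p_j(k,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k\in\R$, $w\ge0$ and small complex $\ve$, put
\[
N(\zeta):=\frac{v(\ve\zeta)}\ve-\big(\beta u(\ve\zeta)\big)^k,\qquad
\Psi(\ve):=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\frac{1-v(\ve\zeta)^2}{N(\zeta)}\,e^{-w\zeta}\,d\zeta .
\]
By \eqref{taylor}, there is $r>0$ such that $|N(\zeta)-(\zeta-1)|\le1/4$ whenever $|\zeta-1|\le1/2$ and $|\ve|\le r/(1+|k|)$. On this disc of values of $\ve$, the function $\Psi$ is analytic and $|\Psi|\le Be^{-w/2}$. The coefficient of $\ve^j$ in the integrand is $e^{-w\zeta}$ times a polynomial in $k$, $\zeta$ and $(\zeta-1)^{-1}$, of degree at most $j$ in $k$. Taking residues at $\zeta=1$, we get
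\[
\Psi(\ve)=\sum_{j\ge0}\ve^jP_j(k,w)e^{-w}
\]
with polynomials $P_j$ as required. Cauchy's estimate gives \eqref{cauchy}.

Now let $\ve=\beta^{-k}$, with $k$ so large that $q_k\le1/2$. Then $\ve N(\zeta)=(v-u^k)(\ve\zeta)$. By Rouch\'e's theorem, $N$ has exactly one zero $\zeta_k=\beta^kz_k$ inside the circle, counted with multiplicity. It is real by symmetry. By \eqref{taylor}, the equation $N(\zeta_k)=0$ reads
\[
\zeta_k-1=\sigma k\ve\zeta_k+O(\ve+k^2\ve^2).
\]
Hence $\zeta_k-1\sim\sigma k\beta^{-k}$, and (i) holds for large $k_0$.

By Lemma~\ref{spec}, the left side of \eqref{gen} has a pole at $-(\log\lambda_k)/(2\theta)\sim\beta^{-k}$, with residue $-a_k/(2\theta)$. For large $k$, this pole must be $z_k$. Comparing residues gives (ii), because $2\theta/(\beta-1)=a$. Finally, for $w=x\beta^{-k}$ the residue theorem gives $a\Psi(\beta^{-k})=a_ke^{-xz_k}$. This completes (iii).
\end{proof}

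Each of the finitely many sizes $k<k_0$ has an exponentially small tail. By the last assertion of Lemma~\ref{spec}, there is thus an $\ve>0$ such that for every law $\mu$ and even $t$,
\begin{equation}\label{H}
\PP[T>t]=H(\theta t)+O(e^{-\ve t}),\qquad\text{where}\quad H(x):=\sum_{k\ge k_0}\mu(k)a_ke^{-xz_k}.
\end{equation}
We also record that for fixed $s>0$ and $m\ge0$,
\begin{equation}\label{sum}
\sum_{k\in\Z}(1+|k|)^m\beta^{-sk}e^{-x\beta^{-k}/2}=O\big(x^{-s}(\log x)^m\big),\qquad x\to\infty.
\end{equation}
To see this, put $w=x\beta^{-k}$ and use $b|k|\le\log x+|\log w|$. The same bound holds for the integral over $k\in\R$.

\subsection{The expansion for a geometric size}\label{S5}
In this subsection $\mu(k)=(1-\alpha)\alpha^k$. Put
\[
\widetilde E_j(x):=a(1-\alpha)\sum_{k\in\Z}\alpha^kp_j(k,x).
\]

\begin{lemma}\label{rem}
For fixed $J$, we have $H(x)-\sum_{j<J}\widetilde E_j(x)=O(x^{-\varrho-J}(\log x)^J)$ as $x\to\infty$. There are $\delta_0,\ve>0$ such that this difference is $O(2^{-J}+e^{-\ve x})$, uniformly in $1\le J\le\delta_0x$.
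\end{lemma}
\begin{proof}
By Lemma~\ref{mode}(iii), the modulus of the difference is at most
\[
B\sum_{k\ge k_0}\alpha^kq_k^Je^{-x\beta^{-k}/2}+B\sum_{k<k_0}\sum_{j<J}\alpha^kq_k^je^{-x\beta^{-k}/2},
\]
with $B$ independent of $J$. The first sum is at most $B2^{-J}$. For fixed $J$ it is $O(x^{-\varrho-J}(\log x)^J)$ by \eqref{sum}. Choose $\delta_0>0$ such that $q_k\le\exp(\beta^{-k}/(4\delta_0))$ for all real $k<k_0$. For $J\le\delta_0x$, the second sum is at most $J\sum_{k<k_0}\alpha^ke^{-x\beta^{-k}/4}$, which is $O(e^{-\ve x})$ for some $\ve>0$.
\end{proof}

\begin{lemma}\label{ident}
For all $j\ge0$, we have $\widetilde E_j=E_j$.
\end{lemma}
\begin{proof}
The function $k\mapsto\alpha^kp_j(k,x)$ is a Schwartz function on $\R$. By Poisson summation,
\begin{equation}\label{poisson}
\widetilde E_j(x)=a(1-\alpha)\sum_{\ell\in\Z}I_j(x,\chi_\ell),\qquad
I_j(x,\chi):=\int_\R\beta^{-\chi k}p_j(k,x)\,dk .
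\end{equation}
Fix $\chi$ with real part $\varrho$. The substitution $w=x\beta^{-k}$ shows that $I_j(x,\chi)$ is $x^{-\chi-j}$ times a polynomial in $\log x$. The proof of Lemma~\ref{rem}, with integrals in place of sums, shows that $\sum_jI_j(x,\chi)$ is an asymptotic expansion of
\[
I(x,\chi):=\frac1a\int_{k_0}^\infty\beta^{-\chi k}a_ke^{-xz_k}\,dk .
\]

We compute this expansion in a second way. The map $k\mapsto z_k$ is smooth and tends to zero. It has the inverse $\kappa(z)=\log v(z)/\log u(z)$, so it is decreasing. Differentiating $\log v=\kappa\log u$, we find that at $k=\kappa(z)$,
\[
(v-u^k)'=v\kappa'\log u=\frac{b\,v\,|\kappa'|}{\Lambda},\qquad \beta^{-\chi k}=v^{\chi\Lambda}.
\]
By \eqref{ak}, the Jacobian cancels when we substitute $k=\kappa(z)$, and
\[
I(x,\chi)=\frac1b\int_0^{z_{k_0}}(1-v^2)\,\Lambda\,v^{\chi\Lambda-1}e^{-xz}\,dz .
\]
Insert the terms $j<J$ of \eqref{h}. The remainder is $O(z^{\varrho+J-1}(1+|\log z|)^J)$ and contributes $O(x^{-\varrho-J}(\log x)^J)$. In the main terms, we extend the integral to $(0,\infty)$ at an exponentially small cost and use
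\[
\int_0^\infty z^{s-1}(\log z)^me^{-xz}\,dz=\frac{d^m}{ds^m}\big[\Gamma(s)x^{-s}\big].
\]
Asymptotic expansions in the functions $x^{-\chi-j}(\log x)^m$ are unique. Hence
\[
I_j(x,\chi)=\frac1b\sum_{m=0}^jh_{j,m}(\chi)\frac{d^m}{ds^m}\big[\Gamma(s)x^{-s}\big]_{s=\chi+j},
\]
and \eqref{poisson} becomes \eqref{Ej}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Both error bounds follow from \eqref{H} and Lemmas~\ref{rem} and~\ref{ident}, with $\delta=\delta_0\theta$. By the expansion with $J+1$ terms, the error in \eqref{expansion} is $E_J(\theta t)+o(t^{-\varrho-J})$. The Fourier series in \eqref{lead} has nonzero coefficients, so it does not vanish identically. As $t\to\infty$ through even integers, $\log(\theta t)$ accumulates at every point modulo $b$. Hence the error is not $o(t^{-\varrho-J}(\log t)^J)$.
\end{proof}

\subsection{The rate of convergence}\label{S6}
We recover $\mu$ from the tail of $T$ by integrating against the following kernels.

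\begin{lemma}\label{inv}
Let $S$ be an entire function that is bounded on the strip $|\mathrm{Im}\,\xi|\le2$, and let $G(z):=S(\log z)e^{-(\log z)^2}$. There is a function $\psi$ on $(0,\infty)$ such that $\int_0^\infty|\psi(y)|y^p\,dy<\infty$ for all $p\in\R$ and
\[
\int_0^\infty\psi(y)e^{-yz}\,dy=G(z),\qquad z>0.
\]
\end{lemma}
\begin{proof}
The Mellin transform $G^*(s)=\int_\R S(\xi)e^{-\xi^2+s\xi}\,d\xi$ is entire. Moving the line of integration to $\R\pm2i$ shows that $G^*(s)=O(e^{-2|\mathrm{Im}\,s|})$ in every vertical strip. Since $2>\pi/2$, Stirling's formula shows that the entire function $G^*/\Gamma$ also decays exponentially in such strips. Hence
\[
\psi(y):=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{G^*(s)}{\Gamma(s)}\,y^{s-1}\,ds
\]
does not depend on $c\in\R$, and $|\psi(y)|\le B_c\,y^{c-1}$ for every $c$. This gives the integrability. With $c=1$, Fubini's theorem and Mellin inversion give the Laplace transform.
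\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) The assumptions on $\eta$ imply
\begin{equation}\label{eta}
\eta(xy)\le(1+1/y)\,\eta(x),\qquad x,y>0.
\end{equation}
Each of the two statements implies $\mu(k)=O(\alpha^k)$. For the statement on $T$, this follows from $\PP[T>2n]\ge\mu(k)a_k\lambda_k^n$ with $n=\lceil\beta^k\rceil$. So we may assume this bound. Then $H'(x)=O(x^{-\varrho-1})$ by \eqref{sum}, and \eqref{H} gives, now for real $t\to\infty$,
\begin{equation}\label{Hreal}
\PP[T>t]=H(\theta t)+O(t^{-\varrho-1}).
\end{equation}
Put $d_k:=\mu(k)-(1-\alpha)\alpha^k$ and $\Delta(x):=\sum_{k\ge0}d_ke^{-x\beta^{-k}}$. Note that $E_0(x)=a(1-\alpha)\sum_{k\in\Z}\alpha^ke^{-x\beta^{-k}}$, and that the terms with $k<k_0$ in $E_0$ and $\Delta$ are exponentially small in total. Keeping only $j=0$ in Lemma~\ref{mode}(iii) and using \eqref{sum}, we get
\[
H(x)-E_0(x)=a\Delta(x)+O(x^{-\varrho-1}\log x).
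\]
The statement on $T$ is therefore equivalent to $\Delta(x)=O(x^{-\varrho}\eta(x))$ as $x\to\infty$. As $\eta$ is nonincreasing, the statement on $K$ is equivalent to $d_k=O(\alpha^k\eta(\beta^k))$.

The bound on $d_k$ implies the bound on $\Delta$, by \eqref{sum} and $\eta(\beta^k)\le(1+x\beta^{-k})\eta(x)$. Conversely, assume the bound on $\Delta$. It extends to all $x>0$, because $\Delta$ is bounded and $x^{-\varrho}\eta(x)$ is decreasing. Apply Lemma~\ref{inv} with $S(\xi)=\sin(\pi\xi/b)/(\pi\xi/b)$. Then $G(1)=1$ and $G(\beta^j)=0$ for $j\in\Z\setminus\{0\}$. By \eqref{eta},
\[
|d_k|=\Big|\int_0^\infty\psi(y)\Delta(\beta^ky)\,dy\Big|
\le B\alpha^k\eta(\beta^k)\int_0^\infty|\psi(y)|\,y^{-\varrho}(1+1/y)\,dy .
\]
The last integral is finite, which proves (i).

(ii) Suppose that the limit superior is zero, and let $\eta(t)=\log(1+t)/t$. By (i), $\mu(k)\sim(1-\alpha)\alpha^k$. By \eqref{Hreal}, the function $W:=H-E_0$ is $o(x^{-\varrho}\eta(x))$ as $x\to\infty$. Moreover $|W(x)|\le Bx^{-\varrho}\eta(x)$ for all $x>0$. Apply Lemma~\ref{inv} with $S(\xi)=\sin(2\pi\xi/b)$. Dominated convergence and \eqref{eta} give
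\begin{equation}\label{small}
\int_0^\infty\psi(y)W(\beta^ny)\,dy=o\big(n\alpha^n\beta^{-n}\big),\qquad n\to\infty.
\end{equation}
This time $G$ vanishes on all of $\beta^\Z$, so $E_0$ contributes nothing to the integral. The integral therefore equals
\[
\sum_{k\ge k_0}\mu(k)a_kG(\beta^nz_k)
=\sum_{k\ge k_0}\mu(k)a_k\sin\Big(\frac{2\pi}{b}\log(\beta^kz_k)\Big)e^{-(\log(\beta^nz_k))^2}.
\]
By Lemma~\ref{mode}(i), every term is nonnegative, and the term $k=n$ is asymptotic to a positive multiple of $n\alpha^n\beta^{-n}$. This contradicts \eqref{small}.
\end{proof}

\end{document}
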